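\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Inat}{I^\natural}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathfrak{b}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{introA}{Theorem \ref{thm:structure}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
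\newtheorem*{introC}{Theorem \ref{thm:size}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Nonzero Bounding Cochains of Tangle Sums]{Nonzero Bounding Cochains for All Small Perturbations of Tangle Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazassus, Herald, Kirk, and Kotelskiy conjecture that the reduced singular instanton homology of a link is the Lagrangian Floer homology of the perturbed traceless $\SU$ character varieties of two tangles, once these curves in the pillowcase are given suitable bounding cochains. Smith proved that the conjecture forces a nonzero cochain for one perturbation of one sum of rational tangles. We prove that it forces a nonzero cochain for every small perturbation, on a family of tangles which contains Smith's example and, asymptotically, more than four fifths of all sums of two rational tangles with coprime denominators. This follows from an unconditional comparison of ranks on two closures of each tangle. We also show that, for Smith's perturbation, the number of terms in the cochain is unbounded. The proofs rest on a description of all small perturbations of the character variety of a tangle sum.
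\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-stranded tangle $T$ in a ball has a traceless $\SU$ character variety $R(T)$, which maps to a surface $P$ called the pillowcase by restricting representations to the boundary. A suitable holonomy perturbation $\Pi$ turns it into an immersed curve $R_\Pi(T)$. Hedden, Herald, and Kirk proposed to compute Kronheimer and Mrowka's reduced singular instanton homology $\Inat$ \cite{KM} by cutting a knot into two tangles, adding an earring to one of them, and taking the Lagrangian Floer homology of the two curves \cite{HHK1, HHK2}. The curve $R_\Pi(T)$ can depend on $\Pi$ even up to homotopy, so a computation made with one perturbation need not reflect a property of $T$.

The first goal of this article is to describe all small perturbations when $T$ is a Conway sum $T_1+T_2$. Smith \cite{Smith} showed that $R(T_1+T_2)$ typically contains circles which fold onto segments in the edges of $P$, and that another branch passes through each fold. He found a perturbation $D_\tau$ which replaces each circle by two arcs crossing the edge. His result allows for a further, unspecified perturbation and for an unknown number of small auxiliary components \cite[Theorem 4.22]{Smith}. Under the transversality hypotheses of Definition \ref{def:good}, we remove both qualifications and treat arbitrary perturbation curves.

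\begin{introA}[abridged]
Let $T$ be the sum of a good pair of tangles. If a small perturbation turns $R(T)$ into a $1$-manifold, then it replaces each circle by two embedded arcs and creates no other components. Either both arcs cross the edge, or both turn back. The perturbation $D_\tau$ gives a $1$-manifold for every small $\tau\neq0$, and all of its arcs cross.
\end{introA}

We apply this to the following conjecture, in which $P^*$ is the pillowcase without its corners and coefficients are in $\F$.

\begin{conjecture}[{\cite[Conjecture D]{CHKK}}]\label{conj}
The curves $R_\Pi(T)$ and $R^\natural_\Pi(T)$ of a tangle, without and with an earring, can be given bounding cochains which make them invariants of $T$ in the wrapped Fukaya category of $P^*$, in such a way that for every link $T_1\cup T_2$,
\[HF\big((R_{\Pi_1}(T_1),\bc_1),(R^\natural_{\Pi_2}(T_2),\bc_2)\big)\cong \Inat(T_1\cup T_2).\]
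\end{conjecture}

An example in \cite{CHKK} shows that a tangle with an earring can need a nonzero cochain. Let $Q_r$ denote the rational tangle of slope $r$. Smith's main theorem gives an example without an earring: the conjecture forces a nonzero cochain on $Q_{1/3}+Q_{1/5}$ for the perturbation $D_\tau$ \cite[Theorem 5.9]{Smith}. Wuebben has since found the same discrepancy in rank for a piecewise-linear model of the curve of $Q_{1/3}+Q_{1/7}$, and has corrected the rank in both examples by Maurer--Cartan elements in an algebraic model. He also found a discrepancy numerically for a decomposition of the torus knot $T(3,4)$. These results are summarized in \cite[Remark 3.2]{Wue1} and \cite[Section 1.1]{Wue2}. They concern finitely many tangles and particular perturbations, and they leave open whether another small perturbation would make the cochain unnecessary. Our main theorem rules this out for a large family.

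\begin{introB}
Let $T=Q_r+Q_s$, where $r=p_1/q_1$ and $s=p_2/q_2$ are reduced fractions in $(0,1)$ with $q_1$ and $q_2$ coprime. Assume one of the following.
\begin{enumerate}[\upshape(i)]
\item $r+(\ell-1)s+\frac1{q_1}+\frac1{q_2}<1$, where $\ell$ is the least even integer greater than $1/r$.
\item $r=\frac1m$ and $s=\frac1n$, with $m\ge3$ and $\lfloor n/2\rfloor-\lfloor n/m\rfloor>m/2$.
\item $r=1-\frac1m$ and $s=\frac1n$, with $m\ge 3$ and $n>3m$.
\item $r=\frac13$ and $s\in\{\frac15,\frac17\}$.
\end{enumerate}
Then $T$ has two rational closures such that, for every small $\Pi$ making $R_\Pi(T)$ a $1$-manifold, the Floer complex with zero cochains fails to compute $\dim\Inat$ for at least one of them. In cases \textup{(i)--(iii)} both closures are quasi-alternating knots. If Conjecture \ref{conj} holds, the bounding cochain on $R_\Pi(T)$ is nonzero for every such $\Pi$.
\end{introB}

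Only the last sentence is conditional. Up to symmetry, the theorem covers more than four fifths of the pairs $(r,s)$ with coprime denominators, and it covers $Q_{1/3}+Q_{1/n}$ for all $n\ge5$ prime to $3$ (Corollary \ref{cor:many}). The required correction can also be arbitrarily large.

\begin{introC}[abridged]
Let $n\geq5$ be odd, and perturb $Q_{3/4}+Q_{1/n}$ by $D_\tau$ with $\tau\ne0$ small. For some quasi-alternating closure $K$, the Floer homology with zero cochains has dimension at least $\frac{n+5}{10}\dim \Inat(K)$. Any bounding cochain on the curve which corrects this dimension has at least $\frac{n-21}{8}$ nonzero terms.
\end{introC}

The proof of Theorem \ref{thm:main} has two cases. If some arc turns back, the complex of a two-bridge closure has a nonzero differential, and its homology is too small. If all arcs cross, the curve follows a simple reflection rule. In cases (i)--(iii) this rule produces a nearly horizontal stretch, which makes the homology of a quasi-alternating closure too large.

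The description of $R(T_1+T_2)$, the curve $D$, and its first-order effect are due to Smith. For torus knot tangles, resolutions of double points and counts of bigons along lifts of the earring curve appear in \cite{HHK2, Wue2}. Reading off Floer homology from the way a curve passes lattice points is the method of \cite{HRW}, and the link between thin closures and slopes of tangle curves comes from \cite{KWZ}. We do not construct the conjectured cochains, and we make no claim about large perturbations or about the remaining pairs $(r,s)$. The bound on the number of terms is proved only for perturbations whose arcs all cross.

\section{Background}

\subsection{Holonomy Perturbations}\label{sec:pert}

We identify $\SU$ with the unit quaternions and its traceless elements with the sphere $S^2$ of imaginary units, and we write $\ol g=g^{-1}$. A \emph{tangle} is a pair of disjoint arcs properly embedded in $B^3$, with four standard endpoints.

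\emph{Perturbation data} $\Pi$ for $T$ consist of $n$ disjoint framed curves in $B^3\setminus T$, smooth odd $2\pi$-periodic functions $f_j$, and parameters $\bt=(t_1,\dots,t_n)$. Let $\mu_j$ and $\lambda_j$ be the meridian and longitude of the $j$th curve. The space $\Rt_\Pi(T)$ consists of the $\SU$ representations $\rho$ of the complement of $T$ and the curves which send the meridians of $T$ into $S^2$ and satisfy
\begin{equation}\label{eq:pert}
\rho(\lambda_j)=e^{uQ},\ Q\in S^2\quad\Longrightarrow\quad\rho(\mu_j)=e^{t_jf_j(u)Q}.
\end{equation}
Its quotient by conjugation is $R_\Pi(T)$. A statement holds \emph{for every small $\Pi$} if, for every choice of curves and functions, it holds whenever $|\bt|$ is sufficiently small.

Join each curve to $\partial B^3$ by an arc, and remove neighborhoods of $T$, the curves, and the arcs. The result has connected boundary of genus $n+2$, so its fundamental group has a presentation with $g$ generators and $g-n-2$ relators. Filling in the arcs adds the relations $[\mu_j,\lambda_j]=1$, which follow from \eqref{eq:pert}. Hence $\Rt_\Pi(T)$ is a level set of $\Psi(\bt,\cdot)$ for a smooth equivariant map
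\[\Psi:\R^n\times\SU^g\to\SU^{g-2}\times\R^2 .\]
The kernel of the derivative of $\Psi(\bt,\cdot)$ at $\rho$ is the space of \emph{first-order solutions}, that is, of $1$-cocycles satisfying the linearized trace and perturbation conditions. It does not depend on the presentation, and it is unchanged by adding curves with parameter $0$. We call $\rho$ \emph{regular} if this space has dimension $4$, which means that $\Psi(\bt,\cdot)$ is a submersion at $\rho$. Similarly, if one parameter is treated as a variable, the resulting map is a submersion exactly when its first-order solutions form a space of dimension $5$.

\subsection{The Pillowcase}\label{sec:pillow}

Let $a,b$ be the meridians at the two left endpoints of a tangle and $c,d$ those at the right endpoints, chosen as in \cite{Smith} so that $\ol ab=\ol cd$. A traceless representation of the punctured boundary sphere is conjugate to
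\[a\mapsto\bi,\qquad b\mapsto e^{\pi\gamma\bk}\bi,\qquad c\mapsto e^{\pi\theta\bk}\bi,\qquad d\mapsto e^{\pi(\gamma+\theta)\bk}\bi .\]
Note that we measure angles in units of $\pi$. The conjugacy classes form the pillowcase $P=\R^2/\Gamma$, where $\Gamma$ is generated by $-1$ and the translations in $2\Z^2$. The \emph{corners} are the images of $\Z^2$, and $P^*$ is their complement. The lines $\gamma=k$, $k\in\Z$, and their images are the \emph{edges}. A \emph{gap} is a segment $\{k\}\times(g,g+1)$ with $k,g\in\Z$. A \emph{lift} of a curve in $P^*$ is a connected component of its pullback to $\R^2\setminus\Z^2$.

The variety $R(Q_{p/q})$ is an arc whose preimage in $\R^2$ is the union of the lines
\begin{equation}\label{eq:lines}
q\theta-p\gamma\in2\Z+e
\end{equation}
\cite{HHK1, Smith}. Here $e\in\{0,1\}$ depends on $p/q$ and on orientation conventions. Our arguments apply to either value.

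At regular points over $P^*$, the map $R_\Pi(T)\to P^*$ is an immersion \cite[Theorem A]{CHK}. We also need the following standard fact at points which are not regular.

\begin{lemma}\label{lem:isotropic}
If $\rho\in\Rt_\Pi(T)$ restricts to a point of $P^*$, the first-order solutions at $\rho$ map to a subspace of dimension at most one in the tangent plane of $P^*$.
\end{lemma}

\begin{proof}
Let $Y$ be the exterior of $T$ and the curves, and use coefficients in $\mathfrak{su}(2)$ twisted by $\rho$. The image of $H^1(Y)$ in $H^1(\partial Y)$ is isotropic. On first-order solutions, the genus two component of $\partial Y$ contributes the symplectic form of $P^*$ \cite[Section 3]{CHK}. So it suffices to show that each torus contributes zero. If $\rho(\lambda_j)\ne\pm1$, then $H^1$ of the torus is a plane, and \eqref{eq:pert} confines first-order solutions to a line in it. If $\rho(\lambda_j)=\pm1$, then $\rho(\mu_j)=1$ and the form is $\langle\xi(\lambda_j),\xi'(\mu_j)\rangle-\langle\xi(\mu_j),\xi'(\lambda_j)\rangle$. It vanishes because \eqref{eq:pert} makes $\xi(\mu_j)$ a fixed scalar multiple of $\xi(\lambda_j)$.
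\end{proof}

\subsection{Instanton Homology of Quasi-alternating Closures}

For $T=Q_r+Q_s$ and a reduced fraction $\kappa=p/q$ with $q\ge1$, let $K_\kappa$ be the numerator closure of $T+Q_{-\kappa}$. It is a Montesinos link with
\[\det K_\kappa=q\,q_1q_2\,|r+s-\kappa|,\]
and it is a knot exactly when this number is odd. The next lemma is known; compare \cite{CO}.

\begin{lemma}\label{lem:qa}
Let $r,s\in(0,1)$, and suppose that $K_\kappa$ is a knot. If $\kappa\in\Z$ or $0<\kappa<r$, then $K_\kappa$ is quasi-alternating and $\dim\Inat(K_\kappa;\F)=\det K_\kappa$.
\end{lemma}

\begin{proof}
Two-bridge links of nonzero determinant are quasi-alternating, and this covers $\kappa\in\Z$. For $0<\kappa<r$, let $s$ vary over the rationals in $[0,1]$, so that $r+s-\kappa>0$ throughout. The links with $s=0,1$ are two-bridge. Any other $s$ is the mediant of two Farey neighbors in $[0,1]$. These give the two resolutions of a crossing of $Q_s$, and their determinants add to $\det K_\kappa$. So $K_\kappa$ is quasi-alternating by induction on $q_2$.

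The skein exact triangle \cite[Section 6]{KM} gives $\dim\Inat(K;\F)\le\det K$ for quasi-alternating links. For quasi-alternating knots the rank over $\mathbb Q$ is $\det K$ \cite[Corollary 1.6]{KM}, which gives the opposite inequality.
\end{proof}

\section{Unperturbed Character Varieties}

Let $T=T_1+T_2$, and assume that the sum has no closed component. Each summand may carry fixed perturbation data, which we omit from the notation. Let $x,y$ be the meridians of the two strands joining the summands, so that $\ol ab=\ol xy=\ol cd$. By van Kampen's theorem, $\Rt(T)$ is the fiber product of the maps
\[e_i:\Rt(T_i)\to S^2\times S^2,\qquad \rho\mapsto(\rho(x),\rho(y)).\]
Write $L_i$ for the curve $R(T_i)\to P$. From now on we use the same letter for a loop and its image under a representation.

\begin{definition}\label{def:good}
The tangles $T_1$ and $T_2$ form a \emph{good pair} if the following hold.
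\begin{enumerate}[(G1)]
\item Every point of $\Rt(T_i)$ is regular, only abelian representations map to corners, and $e_i$ is a local diffeomorphism at the abelian representations.
\item Away from the corners, each $L_i$ is transverse to the edges.
\item $L_1$ and $L_2$ have no vertical tangents at a common value of $\gamma$.
\item If non-abelian points of $L_1$ and $L_2$ lie on the same edge, at heights $\theta_1,\theta_2\in(0,1)$, then $\theta_1\ne\theta_2$ and $\theta_1+\theta_2\ne1$.
\end{enumerate}
\end{definition}

These are Smith's conditions for a good pair without corner circles \cite[Section 3.2]{Smith}, with regularity and transversality at the endpoints added.

Unperturbed rational tangles of finite slopes with coprime denominators form a good pair. Indeed, the group of $Q_{p/q}$ is free on two meridians, so $\Rt(Q_{p/q})=S^2\times S^2$ is regular. If these meridians map to $e^{\alpha\bk}\bi$ and $\pm e^{(\alpha+\varphi)\bk}\bi$, every other meridian maps to $\pm e^{(\alpha+j\varphi)\bk}\bi$ for some integer $j$. The integers for $x$ and $y$ differ by $\pm q\neq0$, so $de_i$ is invertible at the abelian points. Conditions (G2)--(G4) follow from \eqref{eq:lines}. The sum has no closed component because at most one denominator is even.

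The shape of $R(T)$ in the next proposition is due to Smith. We rederive it in order to determine the regular points.

\begin{proposition}\label{prop:unpert}
For a good pair, $R(T)$ contains one circle for each pair of non-abelian points of $L_1$ and $L_2$ on the same edge. The circle maps onto a segment of that edge, missing the corners, with two nondegenerate folds. Through each fold point, called a \emph{vertex}, passes one further branch of $R(T)$, transverse to the edge. All points other than the vertices are regular, and only abelian representations map to corners.
\end{proposition}

\begin{proof}
A first-order solution for $T$ is a pair of first-order solutions for the summands which agree on $x$ and $y$. So $\rho=(\rho_1,\rho_2)$ is regular exactly when $e_1$ and $e_2$ are transverse at $\rho$, and this holds if either is a local diffeomorphism.

If $x\ne\pm y$, then $S^2\times S^2$ is locally the product of an orbit and an interval with coordinate $\gamma$. Hence $e_i$ is a local diffeomorphism unless $L_i$ is vertical at $\rho_i$, and (G3) gives regularity. If $x=\pm y$ and one $\rho_i$ is abelian, then (G1) gives regularity, and $\rho$ maps to a corner only if both are abelian.

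In the remaining case both $\rho_i$ are non-abelian and lie on an edge $\gamma=\gamma_0$. Lift the branch of $L_i$ so that it crosses this edge at a height $\theta_i\in(0,1)$. By (G2), $\Rt(T_i)$ is parametrized near the orbit of $\rho_i$ by three things: the point $x$, a unit vector $n_i\perp x$ normal to the plane of the boundary meridians, and $w_i=\gamma-\gamma_0$. In these terms $y=e^{\pi(\gamma_0+w_i)n_i}x$, so the two values of $y$ agree when $w_1n_1=w_2n_2$. If $\psi$ is the angle from $n_1$ to $n_2$ about $x$, these equations read
\[w_1=w_2\cos\psi,\qquad w_2\sin\psi=0.\]
They are independent except at the two solutions with $w_2=0$ and $\psi\in\{0,\pi\}$. The solutions form the circle $w_1=w_2=0$ and the two branches $\sin\psi=0$, and each branch is parametrized by $\gamma$. On the circle, $a=e^{-\pi\theta_1n_1}x$ and $c=e^{\pi\theta_2n_2}x$, so
\begin{equation}\label{eq:cos}
\cos\pi\theta=\cos\pi\theta_1\cos\pi\theta_2-\sin\pi\theta_1\sin\pi\theta_2\cos\psi .
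\end{equation}
By (G4) the right side stays in $(-1,1)$. Thus $\theta\in(0,1)$ is a Morse function on the circle, with critical points $\psi=0,\pi$.
\end{proof}

\section{Perturbed Character Varieties}

\subsection{Smith's Perturbation}

Removing the balls which contain the two summands leaves a region with inner boundary spheres $S_1$ and $S_2$. Smith's curve $D$ lies in this region, and $D_\tau$ denotes the perturbation along $D$ with function $\sin$ and parameter $\tau$. We use only the following description \cite[Section 4.1]{Smith}. Before the trace conditions are imposed, a perturbed representation of the region is an arbitrary choice of $a,b,c,x\in\SU$, and then
\[\mu=\exp\big(\tau\Im(a\ol cx)\big),\qquad d=c\ol ab,\qquad y=x\,\ol\mu\,\ol a\,\mu\, b .\]
The meridians of $S_1$ and $S_2$ are conjugates of $a,b,c,d,x,y$, and they reduce to $(a,b,x,y)$ and $(x,y,c,d)$ when $\tau=0$.

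\begin{lemma}\label{lem:W}
Near a vertex, the pairs $(\tau,[\rho])$ with $[\rho]\in R_{D_\tau}(T)$ form a transversally cut out surface $W$. It has coordinates $w=\gamma-\gamma_0$ and $z$ in which
\[\tau=wz\,h(w,z),\]
and $h(0,0)$ is nonzero, with opposite signs at the two vertices of a circle. The function $z$ extends over the circle, and it is positive on one half and negative on the other. At the vertex, $\partial_z\theta=0$ and $\partial_z^2\theta\ne0$.
\end{lemma}

\begin{proof}
Put $a,b,c$ in the form of Section \ref{sec:pillow}, with $\theta\in(0,1)$ and $\gamma$ near $\gamma_0$, and write
\[x=\sqrt{1-z^2}\,e^{\pi\beta\bk}\bi+z\bk .\]
Three equations remain. The first is $\Phi:=\Re y=0$. The other two say that the restriction to $S_i$ lies on the branch of $L_i$ through $\rho_i$. Since $\rho_i$ is regular and lies over $P^*$, these equations also describe the first-order solutions. Extend the last two equations smoothly to points where $\Phi\ne0$. When $\tau=z=w=0$, the restrictions to $S_1$ and $S_2$ are $(\gamma_0,\beta)$ and $(\gamma_0,\theta-\beta)$. By (G2), the last two equations can therefore be solved for $\beta$ and $\theta$ as functions of $(w,z,\tau)$.

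When $\tau=0$ we have $\Phi=\Re(xe^{-\pi\gamma\bk})=z\sin\pi\gamma$. At the vertex, $a\ol cx=e^{\pi(\beta-\theta)\bk}\bi$, so $\ol\mu\,\ol a\mu=-\bi+2\tau\sin\pi(\theta-\beta)\,\bk+O(\tau^2)$ and
\[\partial_\tau\Phi=-2\cos\pi\gamma_0\,\sin\pi\beta\,\sin\pi(\theta-\beta).\]
Comparison with \eqref{eq:cos} gives $\sin\pi\beta\sin\pi(\theta-\beta)=\sin\pi\theta_1\sin\pi\theta_2\cos\psi\ne0$. So $\Phi=0$ can be solved for $\tau$. The solution has the stated form, and $h(0,0)$ has the sign of $\cos\psi$.

Finally, on the circle $z\sin\pi\theta$ is the triple product of $a$, $c$, and $x$, which is a nonzero constant times $\sin\psi$. The circle is $w=0$ in $W$, so the last assertion follows from \eqref{eq:cos}.
\end{proof}

\subsection{Arbitrary Small Perturbations}

\begin{theorem}\label{thm:structure}
Let $T$ be the sum of a good pair. For every small $\Pi$, either some point of $R_\Pi(T)$ has a neighborhood homeomorphic to the cone on four points, or $R_\Pi(T)$ is regular and has the following form.
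\begin{enumerate}[\upshape(1)]
\item Outside a small neighborhood of the circles, it is a small deformation of $R(T)$. The deformation is $C^1$-small away from the corners, and only the endpoints map to corners.
\item Near each circle it consists of exactly two arcs. Each arc enters along the branch through one vertex, follows one half of the circle, and leaves along the branch through the other vertex. Each arc is embedded in $P^*$.
\end{enumerate}
Call a circle \emph{crossing} if each of its arcs has its ends on opposite sides of the edge, and \emph{turning} if each has both ends on one side. Every circle is of one of these types. For all small $\tau\ne0$, the variety $R_{D_\tau}(T)$ is regular and every circle is crossing.
\end{theorem}

\begin{proof}
Make $D$ disjoint from the curves of $\Pi$, and consider the data $\Pi\cup D_\tau$ with small parameters $(\bt,\tau)$. Setting $\tau=0$ or $\bt=0$ recovers the two cases in the statement. By compactness, all solutions lie near $\Rt(T)$.

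\smallskip\noindent\textbf{Step 1: Away from the vertices.} Here $\Psi$ is a submersion by Proposition \ref{prop:unpert}, so the solution set moves by a small equivariant isotopy. In particular the abelian points persist. At these points, restriction to the boundary is an immersion of representation spaces, by (G1) and the relation $\ol ab=\ol xy$. This also persists, so no non-abelian point maps to a corner. This proves (1), and it controls the two halves of each circle away from the vertices.

\smallskip\noindent\textbf{Step 2: Near a vertex.} By Lemma \ref{lem:W} and Section \ref{sec:pert}, $\Psi$ is a submersion at the vertex when $\tau$ is treated as a variable. So for small $\bt$ the nearby pairs $(\tau,[\rho])$ form a disk depending smoothly on $\bt$, which we identify with $W$. We obtain a function $\tau_\bt:W\to\R$ and a restriction map $F_\bt:W\to P^*$, both smooth in $\bt$. The perturbed varieties are the level sets of $\tau_\bt$.

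The function $\tau_\bt$ has exactly one critical point, a nondegenerate saddle. Its critical level is a cone on four points. Every other level near $0$ is regular and consists of two arcs, each joining a half of the circle to an end of the branch. This proves (2), apart from embeddedness. The two halves are joined to opposite ends at each vertex, so the circle is either crossing or turning.

\smallskip\noindent\textbf{Step 3: Embeddedness.} At the saddle, every tangent vector of $W$ is a first-order solution with $\tau$ fixed. By Lemma \ref{lem:isotropic}, $F_\bt$ is singular there.

Let $w$ now denote $\gamma\circ F_\bt$ minus its value at the saddle. By the last assertion of Lemma \ref{lem:W} and the Morse lemma with parameters, there is a second coordinate $\zeta$, smooth in $\bt$, such that $\theta\circ F_\bt=\vartheta_\bt(w)\pm\zeta^2$. The singular set of $F_\bt$ is $\zeta=0$, so the saddle is the origin. Two distinct points have the same image only if they are of the form $(w,\pm\zeta)$.

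When $\bt=0$, the function $\tau_\bt$ vanishes on $w=0$ and has a nondegenerate Hessian, so $\partial_w\partial_\zeta\tau_\bt\ne0$ at the origin. It follows that for small $\bt$,
\[\tau_\bt(w,\zeta)-\tau_\bt(w,-\zeta)=\zeta\big(c_\bt w+O(w^2+\zeta^2)\big),\]
with $c_\bt$ bounded away from $0$. So if $(w,\pm\zeta)$ are distinct points of one level, then $|w|\le C\zeta^2$.

Choose two lines $w=\nu_\pm\zeta$, with $\nu_\pm\ne0$, on which the Hessian is positive and negative respectively. In a small disk independent of $\bt$, each noncritical level misses one of these lines. The points $(w,\pm\zeta)$ with $|w|\le C\zeta^2$ lie on opposite sides of both lines. They therefore lie on different arcs, and $F_\bt$ is injective on each arc in this disk.

Each full arc in (2) converges, as the parameters tend to $0$, to an injective path in $P^*$. It is injective on pieces of a uniform size: near the vertices by the above, and elsewhere by $C^1$ convergence to an immersion. Hence it is embedded when the parameters are small.

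\smallskip\noindent\textbf{Step 4: The perturbation $D_\tau$.} When $\bt=0$ the critical value is $0$, so all small $\tau\ne0$ are regular values. By Lemma \ref{lem:W}, the level set lies in $wz>0$ at one vertex of a circle and in $wz<0$ at the other. So each half of the circle is joined to $w>0$ at one end and to $w<0$ at the other.
\end{proof}

\subsection{Sums of Rational Tangles}

From now on $T=Q_r+Q_s$, where $r=p_1/q_1$ and $s=p_2/q_2$ are positive, $r+s<1$, and $\gcd(q_1,q_2)=1$. We write $L$ for $R_\Pi(T)$, where $\Pi$ is small and $R_\Pi(T)$ is a $1$-manifold.

Off the circles, a point of $R(T)$ is given by a triple $(\gamma,u,v)$, where $(\gamma,u)$ and $(\gamma,v)$ lie on the lines \eqref{eq:lines} for $r$ and $s$. The triple is defined up to an overall sign and translations in $2\Z^3$, and it maps to $(\gamma,u+v)$. Since the denominators are coprime, these triples form a single embedded straight arc of slope $r+s$. The edges cut it into $q_1q_2$ segments with disjoint interiors, which we call \emph{strands}. As $\Pi\to0$, the curve $L$ approaches a union of strands and vertical segments, and each vertical segment lies inside a gap.

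\begin{lemma}\label{lem:rule}
Suppose that every circle is crossing. Then each lift of $L$ is close to a path which moves from left to right by the following rule. On arriving at an edge with coordinates $(u,v)$, stop if both are integers. Otherwise reflect the coordinate which is closer to an integer about that integer, and leave along the strand with the new coordinates. The reflection does not change the gap containing $u+v$.

Up to translation by $\Z^2$, every pair $(u,v)\in\frac1{q_1}\Z\times\frac1{q_2}\Z$ other than the integer pairs is the arrival point of some lift at some edge.
\end{lemma}

\begin{proof}
If exactly one coordinate is an integer, there is no circle and the path continues straight, as the rule says. If neither is an integer, their distances to $\Z$ differ, by coprimality. Say $u$ is closer, at signed distance $\alpha$ from an integer. The other vertex of the circle is $(-u,v)$, which equals $(u-2\alpha,v)$ modulo $2$. Since $|\alpha|$ is less than the distance from $v$ to $\Z$, the heights $u+v$ and $u+v-2\alpha$ lie in the same gap. The segment between them is a lift of the image of the circle. A crossing arc which arrives at one end from the left leaves the other end to the right.

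For the last claim, $(k,u+j)$ lies on the lines for $r$ when $q_1(u+j)-p_1k$ has the right parity. If $q_1$ is odd, this can be arranged for any $k$ by choosing $j$. If $q_1$ is even, it can be arranged by choosing the parity of $k$. The same holds for $v$, and at most one denominator is even.
\end{proof}

The rule commutes with integer translations of $(u,v)$, so we may start it at any convenient representative.

\section{Lagrangian Floer Homology of Tangle Sums}

\subsection{The Earring Curve and the Floer Complex}\label{sec:floer}

The complement of $T$ in $K_\kappa$ is a rational tangle. With an earring and the perturbation of \cite{HHK1}, its character variety is a figure eight curve $E_\kappa\subset P^*$ which depends on a small parameter $\epsilon$ \cite{HHK1, HHK2}. There are two lifts of $E_\kappa$ for each line \eqref{eq:lines} of slope $\kappa=p/q$. Each is a graph over the $\gamma$-axis, is $C^1$-close to its line, and passes the lattice points of the line on alternating sides. The two lifts pass each of these points on opposite sides. In particular, an element of $\Gamma$ which preserves a lift is a translation along its line.

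We always take $\kappa\ne r+s$ and $q$ prime to $q_1q_2$, so that the lines miss the vertices. We first fix any sufficiently small $\epsilon$, and then take $\Pi$ small. Then $L$ is transverse to $E_\kappa$, and there are two kinds of intersection points.
\begin{enumerate}[(a)]
\item There are $\det K_\kappa$ points on the strands. Indeed, in the torus $\R^2/2\Z^2$ the strands form a straight circle of class $(q_1q_2,\,p_1q_2+p_2q_1)$, and $E_\kappa$ gives two nearly straight circles of class $(q,p)$. These meet in $2\det K_\kappa$ points.
\item There are two points each time $E_\kappa$ meets the segment of a circle, one on each arc. There are no such points if $\kappa\in\Z$, because the lines then meet the edges only at lattice points.
\end{enumerate}

Let $CF(L,E_\kappa)$ be the $\F$-vector space generated by these points. The map $\partial$ counts, modulo $2$, the orientation-preserving immersed bigons in $P^*$ which have convex corners and whose sides are paths in $L$ and $E_\kappa$ \cite{HHK2}. A bounding cochain $\bc\in CF(L,L)$ deforms $\partial$ by also counting polygons with additional corners at the terms of $\bc$.

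We say that \emph{the zero cochain computes $K_\kappa$} if $\partial^2=0$ and the homology $HF(L,E_\kappa)$ has the same dimension as $\Inat(K_\kappa;\F)$. Smith showed that Conjecture \ref{conj} forces the cochain on $E_\kappa$ to vanish \cite[Lemma 5.3]{Smith}. So if the conjecture holds and assigns $0$ to $L$, then the zero cochain computes every $K_\kappa$.

\subsection{Turning Circles}

Fix an integer $N>\max\{q_1q_2,8\}$ such that $\det K_N=|p_1q_2+p_2q_1-Nq_1q_2|$ is odd. This is possible because $p_1q_2+p_2q_1$ is odd whenever $q_1q_2$ is even.

\begin{proposition}\label{prop:turning}
If some circle is turning, the zero cochain does not compute the two-bridge knot $K_N$.
\end{proposition}

\begin{proof}
By Section \ref{sec:floer} and Lemma \ref{lem:qa}, $CF(L,E_N)$ already has the dimension of $\Inat(K_N)$. So it suffices to show that $\partial\neq0$. Suppose that $\partial=0$.

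Let $\Lambda$ be a lift of $L$ containing an arc of a turning circle. In the limit, this arc consists of a vertical segment and two strands on the same side of the edge. The nearest line of slope $N$ on that side meets both strands within distance $2/(N-1)\le\frac14$ of the edge. Let $\Et$ be a lift of $E_N$ near this line, and let $\alpha\subset\Lambda$ be the turning arc, taken between its two intersections with $\Et$. By Theorem \ref{thm:structure}, $\alpha$ is embedded. So $\alpha$ and $\Et$ bound an embedded bigon $\Delta_\alpha$, which contains no lattice point and lies within distance $\frac13$ of the edge.

Since $\partial=0$, there is a different bigon $\Delta'$ with the same initial and terminal generators. Lift it so that the initial corners agree. The terminal corners then differ by an element of $\Gamma$ preserving both $\Lambda$ and $\Et$. This element is trivial. Indeed, a nonzero translation in $\Gamma$ of slope $N$ changes $\theta$ by at least $2N$. But one circuit of a closed component of $L$ changes $\theta$ by less than $2q_1q_2$, since it contains at most $q_1q_2$ strands and as many vertical segments.

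Thus $\Delta'$ and $\Delta_\alpha$ have the same side on $\Et$. Both preserve orientation, so they occupy the same quadrants at their corners. The other side of $\Delta'$ therefore starts along $\alpha$. It is not equal to $\alpha$, since an immersed disk with embedded boundary is determined by that boundary. Hence $\Lambda$ is a closed curve in the plane, and this side consists of $\alpha$ and $j\ge1$ full circuits of $\Lambda$.

Orient $\Lambda$ so that $\alpha$ runs counterclockwise around $\Delta_\alpha$. The boundaries of the two bigons have the same total turning, so $\Lambda$ has rotation number $0$. The winding number of $\partial\Delta'$ is nonnegative everywhere, and outside $\Delta_\alpha$ it is $j$ times that of $\Lambda$. So the winding number of $\Lambda$ is nonnegative outside $\Delta_\alpha$.

All the arcs of Theorem \ref{thm:structure} are embedded. So a crossing arc contributes $0$ to the total turning of $\Lambda$, and a turning arc contributes $\pi$ or $-\pi$ according to whether it runs counterclockwise or clockwise around its bigon. Since the total is $0$, there is a clockwise turning arc $\alpha'$ on $\Lambda$. The same argument applied to $\alpha'$ shows that the winding number of $\Lambda$ is nonpositive outside $\Delta_{\alpha'}$. It therefore vanishes outside $\Delta_\alpha\cup\Delta_{\alpha'}$. But it jumps by one across the midpoint of any strand of $\Lambda$, since distinct strands have disjoint interiors. This is a contradiction.
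\end{proof}

\subsection{Crossing Circles}

Suppose now that every circle is crossing, and orient all lifts of $L$ and $E_\kappa$ from left to right. Call an intersection point positive if the lift of $L$ passes from below the lift of $E_\kappa$ to above it, and negative otherwise. The sign is invariant under $\Gamma$. The points of kind (a) have the sign of $r+s-\kappa$. The points of kind (b) come in pairs of opposite signs, since one arc of a crossing circle goes up and the other goes down. So the sum of all the signs is
\[\chi=q\,q_1q_2(r+s-\kappa).\]

Given lifts $\Lambda$ of $L$ and $\Et$ of $E_\kappa$, say that an edge \emph{separates} them if they cross it in different gaps, or if $\Lambda$ ends on it. At such an edge, one of the two curves lies above the other. A \emph{block} is the set of points of $\Lambda\cap\Et$ between two consecutive separating edges. It is an \emph{ascent} if $\Lambda$ is below $\Et$ at the left edge and above it at the right edge, and a \emph{descent} in the opposite case. Let $n_+$ and $n_-$ be the numbers of $\Gamma$-orbits of ascents and descents.

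\begin{proposition}\label{prop:crossing}
If every circle is crossing, then $\partial^2=0$ and
\[\dim HF(L,E_\kappa)\ge\chi+2n_- .\]
If $L$ is a single arc, then $\dim HF(L,E_\kappa)=n_++n_-$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:structure} and Lemma \ref{lem:rule}, $\Lambda$ is embedded, and the points of $\Lambda\cap\Et$ occur in the same order along both curves, with alternating signs. Two neighboring points determine an embedded disk. This disk is a bigon in $\R^2\setminus\Z^2$ exactly when no separating edge lies between the points. For points which are not neighbors, the loop formed by $\Lambda$ and $\Et$ has winding numbers of both signs, so there is no bigon. The counterclockwise boundary of a bigon always runs along $\Et$ from the positive corner to the negative one. So $\partial$ maps generators of one fixed sign to generators of the other sign, and $\partial^2=0$.

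A nontrivial element of $\Gamma$ preserving $\Lambda$ and $\Et$ is a translation, and it moves every block off itself. So each block injects into the set of generators and spans a direct summand of the complex. This summand is a zigzag. Its homology has dimension $1$ for an ascent or a descent, and $0$ otherwise. If $L$ is a single arc, every generator lies in a block, which proves the last claim.

In general the descents contribute $n_-$ to the dimension. The signs in the complementary summand add to $\chi+n_-$, so that summand contributes at least $\chi+n_-$.
\end{proof}

Say that $(r,s)$ has a \emph{flat stretch of length $\ell$} if some path of Lemma \ref{lem:rule} crosses two edges $\gamma=k$ and $\gamma=k+\ell$ at heights in the same interval $(g,g+1)$, with $g\in\Z$.

\begin{lemma}\label{lem:flat}
Suppose that $(r,s)$ has a flat stretch of length $\ell>1/r$. Then there is a quasi-alternating knot $K_\kappa$ such that, whenever every circle is crossing,
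\[\dim HF(L,E_\kappa)\ge\dim\Inat(K_\kappa)+2 .\]
\end{lemma}

\begin{proof}
Let $q$ be a large prime, and choose $p$ so that $\kappa=p/q<r$, $p\ell-q\ge3$, and $\det K_\kappa$ is odd. The first two conditions allow a long interval of values of $p$, and the third restricts at most the parity of $p$. By Lemma \ref{lem:qa}, $\dim\Inat(K_\kappa)=\det K_\kappa=\chi$.

The lift $\Lambda$ containing the flat stretch passes above $(k,g)$ and below $(k+\ell,g+1)$. The function $q\theta-p\gamma$ is larger at the first point than at the second, by $p\ell-q\ge3$. So one of the lines \eqref{eq:lines} passes strictly below the first point and strictly above the second. The same is true of a lift $\Et$ near this line. Thus both edges separate $\Lambda$ and $\Et$, and there is a descent between them. Now apply Proposition \ref{prop:crossing}.
\end{proof}

\subsection{Computations}

\begin{lemma}\label{lem:diamond}
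Let $\ell\ge2$ be even. Suppose that $u\in\frac1{q_1}\Z\cap[0,r]$ and $v\in\frac1{q_2}\Z$ satisfy
\begin{equation}\label{eq:diamond}
r+s<u+v<1-(\ell-2)s,\qquad 0<v-u<1-r-(\ell-1)s .
\end{equation}
Then $(r,s)$ has a flat stretch of length $\ell$.
\end{lemma}

\begin{proof}
For $1\le i\le\ell$, put $v_i=v+(i-1)s$, and let $u_i$ be $u$ for odd $i$ and $r-u$ for even $i$. Then $0\le u_i<v_i<1-u_i$. Indeed, \eqref{eq:diamond} gives
\[u<v\le v_i\le v+(\ell-2)s<1-u\]
for odd $i$, and
\[r-u<v+s\le v_i\le v+(\ell-1)s<1-(r-u)\]
for even $i$. So a path arriving at $(u_i,v_i)$ has height in $(0,1)$, and its first coordinate is reflected about $0$. For $i<\ell$ it next arrives at $(r-u_i,v_i+s)=(u_{i+1},v_{i+1})$. The path which arrives at $(u_1,v_1)$ left the previous edge at height $u+v-r-s\in(0,1)$. It therefore crosses $\ell+1$ consecutive edges at heights in $(0,1)$.
\end{proof}

\begin{theorem}\label{thm:main}
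Let $T=Q_r+Q_s$, where $r=p_1/q_1$ and $s=p_2/q_2$ are reduced fractions in $(0,1)$ with $q_1$ and $q_2$ coprime. Assume one of the following.
\begin{enumerate}[\upshape(i)]
\item $r+(\ell-1)s+\frac1{q_1}+\frac1{q_2}<1$, where $\ell$ is the least even integer greater than $1/r$.
\item $r=\frac1m$ and $s=\frac1n$, with $m\ge3$ and $\lfloor n/2\rfloor-\lfloor n/m\rfloor>m/2$.
\item $r=1-\frac1m$ and $s=\frac1n$, with $m\ge 3$ and $n>3m$.
\item $r=\frac13$ and $s\in\{\frac15,\frac17\}$.
\end{enumerate}
Then there are closures $K_N$ and $K_\kappa$ such that, for every small $\Pi$ making $R_\Pi(T)$ a $1$-manifold, the zero cochain fails to compute at least one of them. In cases \textup{(i)--(iii)} both are quasi-alternating knots. If Conjecture \ref{conj} holds, the bounding cochain on $R_\Pi(T)$ is nonzero for every such $\Pi$.
\end{theorem}

\begin{proof}
Each hypothesis implies $r+s<1$. By Theorem \ref{thm:structure} and Proposition \ref{prop:turning}, we may assume that every circle is crossing. In cases (i)--(iii) it then suffices, by Lemma \ref{lem:flat}, to find a flat stretch of length greater than $1/r$.

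\smallskip\noindent\textbf{Case (i).} Put $\eta=1-r-(\ell-1)s$, $u_0=\frac12(r+s)$, and $v_0=u_0+\frac12\eta$. Then \eqref{eq:diamond} is equivalent to $|u-u_0|+|v-v_0|<\frac12\eta$. Since $\eta>\frac1{q_1}+\frac1{q_2}$, this holds for the points $u\in\frac1{q_1}\Z$ and $v\in\frac1{q_2}\Z$ nearest to $u_0$ and $v_0$. The inequalities $\eta>0$ and $\ell r>1$ give $s<r$. Hence $0<u_0<r$, and so $u\in[0,r]$. Lemma \ref{lem:diamond} applies.

\smallskip\noindent\textbf{Case (ii).} Put $h=\lfloor n/m\rfloor\ge1$ and $\ell=2\lfloor n/2\rfloor-2h>m$. Take $u=\frac1m$ and $v=\frac{h+1}n$. The lower bounds in \eqref{eq:diamond} are immediate. The upper bounds follow from $\ell\le n-2h$, since
\[u+v+(\ell-2)s\le\frac1m+1-\frac{h+1}n<1,\qquad v-u+r+(\ell-1)s\le1-\frac hn<1 .\]

\smallskip\noindent\textbf{Case (iii).} Take $u=\lfloor m/2\rfloor/m$ and $v=\lfloor n/2\rfloor/n$, which are distinct points of $(0,\frac12]$. Both $1-u-v$ and $|u-v|$ are positive and at most
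\[\frac1{2m}+\frac1{2n}<\frac1m-\frac1n=1-r-s .\]
So the path arriving at $(u,v)$ left the previous edge at height $u+v-r-s\in(0,1)$. It leaves the present edge at height $|u-v|$, and it reaches the next one at height $|u-v|+r+s<1$. This is a flat stretch of length $2>1/r$.

\smallskip\noindent\textbf{Case (iv).} Write $s=1/n$ and take $\kappa=\frac12$, so that $K_\kappa$ is the pretzel knot $P(-2,3,n)$. Its instanton homology has rank $n+2$ over $\mathbb Q$ \cite[Proposition 4.7]{LZ}, and hence dimension at least $n+2$ over $\F$.

Start the rule of Lemma \ref{lem:rule} at $(0,0)$. The path stops after $3n$ strands, at the point $(3n,n+3)$, so $L$ is a single arc. The integer parts of its heights at $\gamma=1,\dots,3n-1$ are
\begin{align*}
n=5:&\quad 0,0,1,1,1,2,3,4,5,6,6,6,7,7;\\
n=7:&\quad 0,0,1,1,1,2,2,2,3,4,5,6,7,7,7,8,8,8,9,9.
\end{align*}
The lifts of $E_{1/2}$ lie near the lines $2\theta-\gamma=j$, with $j$ of a fixed parity. The half turn about the midpoint of the path preserves each list of gaps and exchanges the two parities, so we may take $j$ even. Comparing gaps gives the following numbers of ascents and descents for the two lifts near each line. The other lines contribute none.
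\[
\begin{array}{c|ccc|c}
 & j=-2 & j=0 & j=2 & (n_+,n_-)\\\hline
n=5 & (0,0) & (2,1) & (1,1) & (3,2)\\
n=7 & (1,1) & (2,3) & (0,0) & (3,4)
\end{array}
\]
By Proposition \ref{prop:crossing}, $\dim HF(L,E_{1/2})=n<n+2$. These values agree with the computations of Smith and Wuebben.

\smallskip
The last sentence of the theorem follows from the end of Section \ref{sec:floer}.
\end{proof}

\begin{corollary}\label{cor:many}
For each of the following tangles, Conjecture \ref{conj} forces a nonzero bounding cochain for every small perturbation which makes the character variety a $1$-manifold. In each case the denominators are assumed to be coprime.
\begin{enumerate}[\upshape(1)]
\item $Q_r+Q_s$, for a set of pairs $(r,s)\in(0,1)^2$ of lower density greater than $\frac45$. The density is taken among the pairs with coprime denominators at most $H$, as $H\to\infty$.
\item $Q_r+Q_{1/n}$, for any $r$ with denominator at least $3$ and all sufficiently large $|n|$.
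\item $Q_{1/m}+Q_{1/n}$, for $m\ge3$ and $n\ge m+6$, and also for $m=3$ and $n\ge5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Exchanging $r$ and $s$, adding an integer to either, or negating both changes the tangle by a homeomorphism or a mirror image. These operations preserve the conclusion of Theorem \ref{thm:main}.

(1) By these symmetries it suffices to consider the triangle $0<s<r$, $r+s<1$, which has area $\frac14$. As $H\to\infty$, the pairs become equidistributed and almost all of them have large denominators. So (i) holds for almost all pairs in the region $r+(\ell-1)s<1$. This region contains every point of the triangle with $r>\frac12$. For $\frac1{2j+2}<r\le\frac1{2j}$, it omits the points with $\frac{1-r}{2j+1}\le s<r$, which form a triangle of area $1/\big(4j^2(j+1)(2j+1)\big)$. The omitted proportion is
\[\sum_{j\ge1}\frac1{j^2(j+1)(2j+1)}<\frac16+\frac1{60}+\sum_{j\ge3}\frac1{2j^4}<\frac15 .\]

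(2) We may assume that $n>0$ and $r\in(0,1)$. If $r+\frac1{q_1}<1$, then (i) holds for large $n$. Otherwise $r=1-\frac1{q_1}$, and (iii) does.

(3) Let $n\geq m+6$ and $h=\lfloor n/m\rfloor$. If $h=1$, then (ii) is clear. If $h\ge2$, then $n\geq hm+1$ gives $\lfloor n/2\rfloor-h\ge h(m-2)/2$. This exceeds $m/2$ unless $(m,n)$ is $(3,10)$, $(3,11)$, or $(4,11)$. These three pairs satisfy (ii) directly, as does $(3,8)$. The pairs $(3,5)$ and $(3,7)$ are case (iv).
\end{proof}

\subsection{The Size of the Bounding Cochain}

The group $CF(L,L)$ is the direct sum of the groups $CF(C,C')$ over pairs of components of $L$. A \emph{term} of a cochain is a generator which occurs in it, so each term involves at most two components.

\begin{theorem}\label{thm:size}
Let $n\ge5$ be odd, and let $T=Q_{3/4}+Q_{1/n}$. There is a quasi-alternating knot $K_\kappa$ such that the following hold for every small perturbation in which every circle is crossing, and in particular for $D_\tau$ with $\tau\neq0$ small.
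\begin{enumerate}[\upshape(1)]
\item $\dim HF(L,E_\kappa)\ge\frac{n+5}{10}\dim\Inat(K_\kappa)$.
\item If $\bc$ is a bounding cochain on $L$ with $\dim HF((L,\bc),E_\kappa)=\dim\Inat(K_\kappa)$, then $\bc$ has at least $\frac{n-21}8$ terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $q>n+5$ prime to $n$ with $q\equiv3\pmod4$, and let $p=(3q-1)/4$. Then $0<\kappa=p/q<\frac34$, and Lemma \ref{lem:qa} gives
\begin{equation}\label{eq:det}
\dim\Inat(K_\kappa)=\chi=n+4q<5(q-1).
\end{equation}
Let $s=1/n$, and let $v\in\frac1n\Z$ satisfy $\frac14<v<\frac12-s$. The number $M$ of such $v$ is $\frac{n-3}2-\lfloor\frac n4\rfloor\ge\frac{n-5}4$. For each of them, Lemma \ref{lem:rule} gives the sequence of arrivals
\[\big(\tfrac14,v\big),\quad\big(\tfrac12,v+s\big),\quad\big(\tfrac54,-v\big),\quad\big(\tfrac32,s-v\big),\quad\big(\tfrac94,v\big).\]
The last is the first translated by $(2,0)$. We obtain a closed component $C_v$ with four strands, whose lifts have period $(4,2)$ in the plane. Different values of $v$ give different components, since $v$ is the distance from the second coordinate to $\Z$ whenever the first is not in $\frac12\Z$.

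In the torus $\R^2/2\Z^2$, the component $C_v$ gives two circles of class $(2,1)$, and $E_\kappa$ gives two circles of class $(q,p)$. So the signs of the points of $C_v\cap E_\kappa$ add to $2(q-2p)=1-q$. Hence $\dim HF(C_v,E_\kappa)\ge q-1$. The signs on the remaining components add to $\chi+M(q-1)$. Therefore
\[\dim HF(L,E_\kappa)\ge\chi+2M(q-1)\ge\Big(1+\frac{2M}5\Big)\chi\ge\frac{n+5}{10}\,\chi ,\]
which proves (1).

If no term of $\bc$ involves $C_v$, then every polygon counted by the deformed differential with a corner on $C_v$ is a bigon between $C_v$ and $E_\kappa$. So $CF(C_v,E_\kappa)$ is a direct summand of the deformed complex, and it contributes at least $q-1$ to the homology. By \eqref{eq:det}, this can happen for at most four values of $v$. Each term involves at most two components, so $\bc$ has at least $(M-4)/2\ge(n-21)/8$ terms.
\end{proof}

\end{document}
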